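# Counting Recombinations in Arbitrary Samples: A Polylogarithmic Approximation for Minimum Ancestral Recombination Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesnick, Rabadán, and Rosenbloom showed that persistence barcodes bound recombination from below when a history is a completely sampled galled tree. They asked for bounds that need neither assumption and miss fewer events. For an arbitrary sample, the best possible bound on the number of events is the least number $k$ of recombinations in any history that explains the sample. Computing $k$ is the minimum ancestral recombination graph problem, which is NP-hard.

We show that this problem has a polylogarithmic approximation. Given any binary sequences and their ancestral sequence, a deterministic polynomial-time algorithm constructs a single-crossover history with $O(k\log^2k\log\log k)$ recombinations. An unknown ancestral sequence costs one more factor of $\log k$. The ratios do not depend on the number or length of the sequences. The proofs rest on a rigidity property: after a standard reduction of the sample, a linear program recovers the clonal relationships of every history with $k$ recombinations, up to $O(k)$ errors. We also show that a constant ratio would give a constant ratio for directed feedback vertex set.

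## 1. Introduction

### 1.1. Recombination and Parsimony

Suppose each genetic site mutates at most once. Then a sample of genomes need not fit on a tree, and explaining it may require recombination. In the standard *single-crossover* model, a recombinant copies a prefix of one parent and the complementary suffix of another. A history built from mutations and crossovers is called an *ancestral recombination graph* (ARG).

The problem of explaining a sample with as few recombinations as possible goes back to Hudson and Kaplan [10] and Hein [9], and is the main subject of Gusfield's book [8]. Its optimum is the largest number of events that the data can certify.

### 1.2. Prior Topological Work on Lower Bounds

Chan, Carlsson, and Rabadán [5] proposed detecting recombination with persistent homology. Cámara, Levine, and Rabadán [4] related this approach to minimum ARGs.

Lesnick, Rabadán, and Rosenbloom [14] introduced the *novelty profile* of a history, a list with one entry for each recombinant. They proved that the first barcode of a completely sampled galled tree bounds this list from below. For other samples and histories their bound carries error terms, and they exhibit a subsample in which one recombinant produces two bars. In their simulations, most events produce no bar. They ask whether useful bounds exist without their assumptions, and whether the bounds can be made more sensitive.

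For arbitrary samples, these questions reduce to parsimony. The best entrywise lower bound on the novelty profile is a list of ones whose length is the minimum number of recombinations (Proposition 2.3). We therefore study that minimum directly.

### 1.3. Nearly Minimal Histories in Polynomial Time

Let $R(S)$ be the least number of crossovers needed to generate a sample $S$ from a given root. Let $R_u(S)$ be the same minimum over all roots. Let $R_\infty(S)$ be the minimum for a given root when, as in [14], a recombinant may take each site from either parent. Throughout, $\log x$ means $\max(1,\log_2x)$.

**Theorem.** *There are deterministic polynomial-time algorithms which, given any sample $S$, construct a history containing $S$ with*

1. *$O(k\log^2k\log\log k)$ crossovers and the given root, where $k=R(S)$;*
2. *$O(k\log^3k\log\log k)$ crossovers, where $k=R_u(S)$;*
3. *$O(k\log k\log\log k)$ unrestricted recombinants and the given root, where $k=R_\infty(S)$.*

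*A constant-factor approximation for any of these problems would yield one for directed feedback vertex set.*

Parts 1 and 2 are the main results. In each case, dividing the output by the approximation ratio gives a computable lower bound on the number of recombinations. This bound holds for every sample of every history in the model, and no valid bound exceeds it by more than a polylogarithmic factor.

### 1.4. Other Work on Minimal Histories

The minimum ARG problem is NP-hard and APX-hard [20, 3]. Polynomial-time algorithms exist for galled trees [8]. For general samples there are lower bounds [10, 15, 18, 2] and heuristics [18, 11]. We know of no earlier polylogarithmic guarantee for the single-crossover problem.

The closest result is due to Kelk, van Iersel, Lekić, Linz, Scornavacca, and Stougie [12]. They show that the hybridization number of two rooted binary trees is equivalent, up to constant factors, to directed feedback vertex set. This corresponds to a chromosome with two loci whose trees are known. We take from them the use of feedback vertex sets to resolve conflicts in timing, and the use of long chains to prove hardness. A general sample has many loci, and determines neither their boundaries nor their trees.

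### 1.5. Mathematical Contributions

We call a set of pairs of genomes a *packing* if no site distinguishes two of the pairs. Clonal descent produces large packings. Using Gomory–Hu trees, we show that large packings are nearly unique and can be found by linear programming.

We apply this to every interval in a binary subdivision of the chromosome. Near-uniqueness forces the packings at different levels to agree almost everywhere. One feedback vertex set computation then puts them in a common temporal order, and we assemble a history from the result.

Several supporting ideas are borrowed. Removing private mutations is standard [15, 18]. Counting the paths that remain afterwards appears in [1, 12]. The dual of our linear program is closely related to the haplotype bound [15, 18]. Charging for distinct pieces level by level is familiar from text compression [13].

*Outline.* Sections 2 and 3 give definitions and background, and Section 4 studies packings. Section 5 proves part 1 of the theorem. Section 6 proves parts 2 and 3, and Section 7 proves the hardness statement.

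## 2. Histories and Recombination Numbers

Let $M$ be a finite linearly ordered set of *sites*. A *genome* is a subset of $M$, and a *sample* is a nonempty set of genomes. For $A\subseteq M$, write $S|_A=\{s\cap A: s\in S\}$, with repetitions discarded.

**Definition 2.1 (History).** A *history* is a sequence of genomes $g_0,\dots,g_N$, with *root* $g_0$, in which each index $t\ge1$ is designated as one of the following:

- a *clone* with parent $i<t$, meaning that $g_t=g_i\triangle D_t$;
- a *recombinant* with parents $i,j<t$, meaning that $g_i\cap g_j\subseteq g_t\subseteq g_i\cup g_j$.

The sets $D_t$ must be pairwise disjoint, and may be empty. The sites of $D_t$ are *born* at time $t$. A recombinant is a *crossover* if it agrees with $g_i$ to the left of some breakpoint and with $g_j$ to the right of it.

By induction, $g_u$ differs from $g_0$ at a site only if that site is born at $u$ or at an ancestor of $u$.

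The number $R_\infty(S)$ is the least number of recombinants in a history with root $\emptyset$ that contains $S$. For $R(S)$, all recombinants must be crossovers. For $R_u(S)$, they must be crossovers but the root is arbitrary. Any prescribed root $r$ can be turned into $\emptyset$ by the *flip* $g\mapsto g\triangle r$. When the root is prescribed, we assume that $\emptyset\in S$ and $\bigcup S=M$.

A set of sites is *compatible* if no two of them show all four combinations of states in $S$. In a history without recombinants, all sites are compatible [10].

**Example 2.2.** Let $S$ consist of $\emptyset$, the odd sites, the even sites, and $M$, where $|M|\ge2$. Then $R_\infty(S)=1$. Adjacent sites are incompatible, so $R(S)\ge|M|-1$. Thus an approximation to $R_\infty$ gives no approximation to $R$.

### 2.1. Lower Bounds on Novelty Profiles

Join each clone to its parent. Extend this forest to a spanning tree on $\{0,\dots,N\}$ of least total length, where $\{t,u\}$ has length $|g_t\triangle g_u|$. The lengths of the added edges, in decreasing order, form the *topological novelty profile* [14]. For two such lists, $L\le L'$ means that $L$ is no longer than $L'$ and $L_i\le L_i'$ for each entry of $L$.

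**Proposition 2.3.** *The greatest lower bound of the profiles of all histories with root $\emptyset$ containing $S$ is the list $(1,\dots,1)$ of length $R_\infty(S)$.*

*Proof.* Suppose a history has $\mu$ clones with $D_t\neq\emptyset$, and $\nu$ recombinants whose genome has not occurred earlier. The other recombinants can be redesignated as clones, so $\nu\ge R_\infty(S)$. There are $1+\mu+\nu$ distinct genomes, so the spanning tree has at least $\mu+\nu$ edges of positive length. At least $\nu$ of these are added edges. The stated list is therefore a lower bound.

An optimal history shows that no lower bound is longer. Finally, create $M$ as a clone of $\emptyset$, and reach each member of $S$ from $\emptyset$ by copying one site at a time from $M$. Every entry in the profile of this history is at most $1$. ∎

### 2.2. Reduced Samples

A family $V$ of subsets of $A$ is *reduced* if $\emptyset\in V$ and every site of $A$ lies in at least two members.

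To *peel* a family, repeatedly delete a site that lies in exactly one member, identifying members that become equal. If $\emptyset\in V$ and $\bigcup V=A$, the result is reduced. Peeling does not increase any of our minima. It can be undone by adding one clone for each deleted site, in reverse order.

If $V$ is reduced and $A$ is compatible, then $A=\emptyset$. Indeed, the carrier sets of any two sites are nested or disjoint. All members of a minimal carrier set would therefore be equal.

## 3. Combinatorial Preliminaries

We use two classical results.

**Theorem 3.1 (Gomory–Hu [7]).** *Given nonnegative weights on the pairs of a finite set $V$, there is a tree $T$ on $V$ such that deleting any edge $xy$ of $T$ splits $V$ into a cut of minimum weight among those separating $x$ from $y$.*

A *feedback vertex set* of a digraph meets every directed cycle, including loops. A *fractional* feedback vertex set is a nonnegative vertex weighting that gives each directed cycle weight at least $1$.

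**Theorem 3.2 (Seymour [17]; Even, Naor, Schieber, and Sudan [6]).** *If a digraph has a fractional feedback vertex set of total weight $\tau$, then a feedback vertex set of size $O(\tau\log\tau\log\log\tau)$ can be found in deterministic polynomial time.*

## 4. Packings of a Sample

### 4.1. Rigidity of Large Packings

**Definition 4.1 (Packing).** A *link* of a family $V$ is a pair $e=\{x,y\}$ of distinct members. Its *label* is $\Delta(e)=x\triangle y$. If $x\subset y$, the link is *monotone*, with *tail* $x$ and *head* $y$. A *packing* is a set $F$ of links with pairwise disjoint labels. Its *defect* is
$$\operatorname{def}F=|V|-1-|F|.$$
A *fractional packing* assigns weights $q_e\ge0$ to the links so that $\sum_{e:\,c\in\Delta(e)}q_e\le1$ for each site $c$. Its defect is $|V|-1-\sum_eq_e$.

Each site changes an even number of times around a cycle. A packing is therefore a forest on $V$, with $\operatorname{def}F+1$ components.

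**Lemma 4.2 (Rigidity).** *A fractional packing of defect $\delta$ satisfies*
$$\sum_e\min(q_e,1-q_e)\le3\delta.$$

*Proof.* Any two members of $V$ differ at some site, and that site defines a cut of weight at most $1$. So each of the $|V|-1$ cuts given by a Gomory–Hu tree $T$ has weight at most $1$.

Let $a$ be the total weight of the links in $T$, and $b$ that of the other links. A link in $T$ crosses one of these cuts, and any other link crosses at least two. Hence $a+2b\le|V|-1$. Since $a+b=|V|-1-\delta$, we get $b\le\delta$. The sum in question is at most
$$b+(|V|-1-a)=\delta+2b\le3\delta.\qquad∎$$

**Corollary 4.3.**

1. *Any two packings of $V$ satisfy $|F\triangle F'|\le3(\operatorname{def}F+\operatorname{def}F')$.*
2. *One can compute in polynomial time a packing $F(V)$ whose defect is at most four times that of any packing of $V$.*

*Proof.* For part 1, apply the lemma to the average of the two indicator vectors. For part 2, find a fractional packing $q$ of least defect $\delta$ by linear programming. The links with $q_e>1/2$ have disjoint labels. The remaining links have total weight at most $3\delta$, so at least $|V|-1-4\delta$ links have $q_e>1/2$. ∎

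### 4.2. Packings Arising from Histories

**Lemma 4.4.** *Let $V$ be reduced, and contained in a history with any root and $k$ recombinants. Then $V$ has a packing $F^*$, computable from the history, consisting of at most $3k+2$ disjoint paths that cover $V$. Along each path, the times of first occurrence increase. If the ends of a link first occur at times $t<u$, then every site of its label is born in $(t,u]$.*

We call $(t,u]$ the *span* of the link.

*Proof.* Mark the first occurrence of each member of $V$. Keep only the marked indices and their ancestors, and consider the forest that joins each kept clone to its parent.

Consider a kept clone $t$ with no kept child. It is marked, so $D_t\ne\emptyset$. No other marked index descends from $t$, so $g_t$ differs from every other member of $V$ at each $c\in D_t$. Since $V$ is reduced, $c\notin g_t$. Every other member then contains $c$, which forces $g_t=\emptyset$. Thus there is at most one such clone.

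Every other leaf of the forest is the root, a recombinant, or a parent of a recombinant. So there are at most $3k+2$ leaves, and the vertices can be partitioned into at most $3k+2$ directed paths. Link consecutive marked vertices on each path. The label of such a link is the union of the sets $D_t$ along the corresponding segment, so the labels are disjoint. ∎

For $k\ge1$ we have $\operatorname{def}F^*\le4k$, so Corollary 4.3 gives
$$\operatorname{def}F(V)\le16k,\qquad|F(V)\setminus F^*|\le60k.\tag{1}$$
The packing $F(V)$ depends only on the sample, yet (1) holds for every history containing it.

## 5. Single-Crossover Histories

In this section $S$ is reduced and $M\ne\emptyset$. For the analysis, fix a history containing $S$ whose recombinants are $k$ crossovers. Its root may be arbitrary. The algorithm does not use this history.

### 5.1. Decomposition of the Chromosome

Scan $M$ from left to right, cutting it greedily into maximal compatible intervals, called *blocks*. The number $b$ of blocks is the least possible for a partition into compatible intervals. Thus $2\le b\le k+1$.

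Split the sequence of blocks in half repeatedly, as evenly as possible. This gives a binary tree of intervals with root $M$, whose leaves are the blocks. Its internal intervals occupy $h=\lceil\log_2b\rceil$ levels. Write $M_1,M_2$ for the children of $M$.

Set $A_M=M$. For each child $J$ of an interval $I$, peel $S|_{A_I\cap J}$, and let $A_J$ be the set of sites that remain. Put
$$V_I=S|_{A_I},\qquad F_I=F(V_I).$$
For a block $I$, both $A_I$ and $F_I$ are empty. We regard links belonging to different intervals as distinct.

Let $k_I$ count the crossovers whose breakpoint separates two sites of $I$. When the history is restricted to $A_I$, every other crossover equals one of its parents, and we redesignate it as a clone. Lemma 4.4 applied to this restriction gives a packing $F_I^*$.

An internal interval is incompatible, so $k_I\ge1$, and (1) holds for $F_I$ and $F_I^*$ with $k_I$ in place of $k$. The intervals on one level are disjoint, so
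$$\sum_{I\text{ internal}}k_I\le hk.\tag{2}$$

**Definition 5.1 (Coherent Link).** Let $e=\{x,y\}\in F_I$, and let $J\subseteq I$ be an interval of the tree. If $\Delta(e)$ meets $A_J$, the *restriction* of $e$ to $J$ is the link $e|_J=\{x\cap A_J,y\cap A_J\}$. We call $e$ *coherent* if $e|_J\in F_J$ whenever $e|_J$ is defined. Let $\mathcal K$ be the set of all coherent links.

**Lemma 5.2.** *At most $144h^2k$ links of the packings $F_I$ are incoherent.*

*Proof.* Let $J$ be a child of $I$. The restrictions to $J$ of links of $F_I$ form a packing $F'$ of $V_J$, and distinct links have distinct restrictions. The map $v\mapsto v\cap A_J$ is onto $V_J$ and sends each component of $F_I$ into a component of $F'$. Hence $\operatorname{def}F'\le\operatorname{def}F_I$, and Corollary 4.3 gives
$$|F'\setminus F_J|\le48(k_I+k_J).$$

Call a link of $F_I$ *faulty* if its restriction to some child $J$ is defined and lies outside $F_J$. Summing over the two children, $F_I$ has at most $144k_I$ faulty links. By (2), there are at most $144hk$ in all.

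If $e$ is incoherent, choose a maximal $J$ with $e|_J$ defined and outside $F_J$. The restriction of $e$ to the parent of $J$ is faulty. Since labels in a packing are disjoint, each faulty link arises in this way from at most one link on each level. ∎

### 5.2. Plans

We define two digraphs on $\mathcal K$. For $f=\{x,y\}$:

- $\Gamma$ has an arc $e\to f$ if $\Delta(e)$ meets $x\cap y$. It also has a loop at each link that is not monotone.
- $\Gamma^+$ has an arc $e\to f$ if $\Delta(e)$ meets $x\cup y$.

Thus $\Gamma\subseteq\Gamma^+$. For monotone links, an arc $e\to f$ of $\Gamma$ says that the tail of $f$ needs a site introduced by $e$.

**Definition 5.3 (Plan).** A *plan* is a pair of disjoint sets $\Lambda,\Pi\subseteq\mathcal K$, the *late* and *early* links, such that:

1. $\Lambda$ induces an acyclic subgraph of $\Gamma$;
2. no arc of $\Gamma^+$ goes from $\Lambda$ to $\Pi$;
3. $\Pi$ contains no link of $F_M$.

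Its *cost* is $\sum_I(|V_I|-1)-|\Lambda|-|\Pi|$.

Early links are needed only when the root is unknown. On a first reading one may take $\Pi=\emptyset$.

By (1), (2), and Lemma 5.2, a plan that omits $p$ links of $\mathcal K$ has cost at most
$$16hk+144h^2k+p.\tag{3}$$

**Lemma 5.4.** *Suppose that the first member of $S$ to occur in the fixed history is $\emptyset$, at time $\theta$. Then some plan omits at most $65hk$ links of $\mathcal K$. If $\theta=0$, this plan has no early links.*

*Proof.* Consider a link of $\mathcal K\cap F_I^*$ with span $(t,u]$. Make it late if $t\ge\theta$, and early if $u\le\theta$. Each path of $F_I^*$ has at most one link with $t<\theta<u$, and there are at most $5k_I$ paths. By (1) and (2), we omit at most $65hk$ links.

Every site of $g_t$ is born by time $\max(t,\theta)$, because a site born later has the same state in $g_t$ as in $g_\theta=\emptyset$. So a late link with span $(t,u]$ is monotone, with tail $g_t\cap A_I$. The sites of its tail are born by time $t$, and those of its label after time $t$. Hence $t$ strictly increases along arcs of $\Gamma$ between late links, which gives condition 1.

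The ends of an early link contain only sites born by time $\theta$, which gives condition 2. Condition 3 holds because no member of $V_M=S$ occurs before time $\theta$. Finally, $u\ge1$ for every link, so no link is early when $\theta=0$. ∎

### 5.3. From a Plan to a History

**Proposition 5.5.** *Let $(\Lambda,\Pi)$ be a plan of cost $\kappa$, and let $P\subseteq M$ be the union of the ends of its early links. Suppose we are given single-crossover histories for $S|_{P\cap M_1}$ and $S|_{P\cap M_2}$, on the site sets $P\cap M_1$ and $P\cap M_2$, with roots $r_1$ and $r_2$. Then we can construct in polynomial time a single-crossover history containing $S$, with root $r_1\cup r_2$, that uses at most $\kappa+1$ further crossovers.*

We describe the construction, and then verify it in three lemmas.

*Stages.* A *stage* is a pair $(I,A)$, where $A$ is one of the site sets met while peeling at $I$, including the first and the last. The stages form a tree with root $(M,M)$:

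- if $c$ is the next site to be peeled, then $(I,A)$ *removes* $c$, and its child is $(I,A\setminus\{c\})$;
- if $I$ is internal, then $(I,A_I)$ *splits*, with a child $(J,A_I\cap J)$ for each child $J$ of $I$.

The leaves have $A=\emptyset$, and each site is removed exactly once. At a stage $(I,A)$, the sites of $I\setminus A$ are removed strictly above it, and the sites of $A$ at or below it. By the definition of peeling,
$$\text{if }(I,A)\text{ removes }c,\text{ then exactly one member of }S|_A\text{ contains }c.\tag{4}$$

*Initialization.* Start from $r_1\cup r_2$. Replay each given history, holding the other half of the chromosome fixed. Only sites of $P$ are born in this step.

Say that $v$ is *available on $I$* if some genome $g$ constructed so far has $g\cap I=v$. After initialization,
$$s\cap P\cap I\text{ is available on }I\qquad\text{for all }s\in S\text{ and }I\ne M.\tag{5}$$

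*Making a genome available.* For a stage $(I,A)$ and $v\in S|_A$, the procedure $\operatorname{Make}(I,A,v)$ is as follows.

1. If $v$ is available on $I$, stop.
2. If the stage removes $c$, call $\operatorname{Make}(I,A\setminus\{c\},v\setminus\{c\})$. If $c\in v$, add $c$ to the resulting genome by a clone.
3. If the stage splits, call $\operatorname{Make}(J,A\cap J,v\cap J)$ for both children $J$ of $I$. Join the resulting genomes by a crossover at the boundary between the children.

*The main loop.* Call a late link *maximal* if it is not the restriction of a late link of a larger interval. Every late link is a restriction of a maximal one, possibly itself.

Maximal links have disjoint labels. Indeed, suppose $e\in F_I$ and $f\in F_J$ share a label site. Then the intervals are nested, say $J\subseteq I$. By coherence $e|_J\in F_J$, so $e|_J=f$. The labels of late links also avoid $P$, by condition 2 of Definition 5.3.

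Process the maximal links in a topological order of the subgraph of $\Gamma$ on $\Lambda$. For $e\in F_I$ with tail $x$, call $\operatorname{Make}(I,A_I,x)$. Then *execute* $e$: starting from a genome $g$ with $g\cap I=x$, add the sites of $\Delta(e)$ by successive clones, in decreasing order of the depth of the stage that removes them. After all maximal links have been executed, call $\operatorname{Make}(M,M,s)$ for each $s\in S$.

Recursive calls pass to subsets. The topological order therefore ensures that
$$\text{no argument }v\text{ meets the label of a maximal link that is not yet executed.}\tag{6}$$

**Lemma 5.6.** *Suppose $e\in F_{I_0}$, with tail $x$ and head $y$, has been executed. Let $(I,A)$ be a stage at or below $(I_0,A_{I_0})$ such that $A$ meets $\Delta(e)$. Then $y\cap A$ is available on $I$.*

*Proof.* We first show that $x\cap I\subseteq A$. Otherwise, some $c\in x$ is removed at a stage $(I',A')$ with $A\subseteq A'\subseteq A_{I_0}$. Then $x\cap A'$ and $y\cap A'$ are distinct members of $S|_{A'}$ that contain $c$, contrary to (4).

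During execution, the label sites in $A$ are added before those in $I\setminus A$. Just after the last label site in $A$ is added, the genome therefore meets $I$ in exactly $y\cap A$. ∎

**Lemma 5.7.**

1. *If $s\in S$, and a site $c\in s\cap P$ is removed at $(I,A)$, then $s\cap A\subseteq P$.*
2. *Every call $\operatorname{Make}(I,A,v)$ made by the construction with $I\ne M$ and $v\subseteq P$ stops at step 1.*

*Proof.* For part 1, the site $c$ lies in an end $y\in V_J$ of an early link. Since $c\in A_J$, we have $A\subseteq A_J$. By (4), $s\cap A=y\cap A\subseteq P$.

Applying part 1 to the sites removed above a stage $(I,A)$ gives
$$s\cap A\not\subseteq P\quad\Longrightarrow\quad s\cap P\cap I=s\cap P\cap A.\tag{7}$$

We prove part 2 by induction over the calls. By (5), it suffices to write $v=s\cap P\cap I$ for some $s\in S$. There are three cases.

- The call comes from the main loop. Then $v$ is the tail of a late link with head $y=s\cap A$. The label avoids $P$, so $y\not\subseteq P$ and $v=y\cap P$. Apply (7).
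- The call comes from $\operatorname{Make}(M,M,s)$. Then $v=s\cap I$, which equals $s\cap P\cap I$ because $v\subseteq P$.
- The call comes from $\operatorname{Make}(I',A',v')$ with $I'\ne M$. Write $v'=s\cap A'$. By induction, $v'\not\subseteq P$. Whether the stage splits or removes a site, $v\subseteq P$ implies $v=v'\cap P\cap I$. Apply (7) at $(I',A')$. ∎

In particular, every call at a leaf stage stops at step 1.

**Lemma 5.8.** *No site is born twice.*

*Proof.* Suppose step 2 adds $c\in v$ at the stage $(I,A)$. Then $v$ was not available on $I$ when the call began. Also $I\ne M$, because $S$ is reduced. Lemma 5.7 now shows that $c\notin P$.

Suppose $c$ lies in the label of a maximal link with head $y$. By (6), that link has been executed. By (4), $v=y\cap A$, and this was available by Lemma 5.6, a contradiction.

Step 2 can add $c$ only at this stage and, by (4), only for this $v$. It therefore adds $c$ at most once. All other births occur in $P$ during initialization, or in the labels of maximal links, and these sets are pairwise disjoint. ∎

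*Proof of Proposition 5.5.* The lemmas show that the construction gives a history containing $S$. Each call from the main loop visits each stage at most once, so the running time is polynomial.

At a splitting stage $(I,A_I)$, we make at most one crossover for each $v\in V_I$. We make none when $v$ is the head of a link of $\Lambda\cap F_I$. Indeed, this link is a restriction of a maximal link whose label meets $v$, so (6) and Lemma 5.6 apply. These heads are distinct, since two links of a packing with the same head form a 2-cycle in $\Gamma$. None of them is contained in $P$.

For $I\ne M$, we also make no crossover when $v\subseteq P$. There are at least $|\Pi\cap F_I|+1$ such members of $V_I$, because they include $\emptyset$ and all ends of the forest $\Pi\cap F_I$.

So the number of crossovers at an interval $I\ne M$ is at most
$$|V_I|-1-|\Lambda\cap F_I|-|\Pi\cap F_I|.$$
Since $\Pi\cap F_M=\emptyset$, the number at $M$ exceeds this expression by at most one. Summing gives $\kappa+1$. ∎

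### 5.4. The Approximation for a Known Root

**Theorem 5.9.** *Given $S$, one can construct in deterministic polynomial time a history with root $\emptyset$ that contains $S$ and has $O(k\log^2k\log\log k)$ crossovers, where $k=R(S)$.*

*Proof.* Peel $S$. If no site remains, undoing the peeling gives a history without recombinants. Otherwise, apply Lemma 5.4 to an optimal history, with $\theta=0$. It shows that $\Gamma$ has a feedback vertex set of size at most $65hk$.

Since $h=O(\log k)$, Theorem 3.2 finds a feedback vertex set $X$ of size $O(k\log^2k\log\log k)$. By (3), the plan $(\mathcal K\setminus X,\emptyset)$ has cost of the same order. Apply Proposition 5.5 with $P=\emptyset$, and undo the peeling. ∎

## 6. Relaxing the Known Root and Single Crossover Assumptions

### 6.1. Relaxing the Known Root Assumption

We guess the first sampled genome and use it as a temporary root. The sites that must precede it are handled recursively in the two halves of the chromosome. The following lemma selects those sites.

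**Lemma 6.1.** *If some plan omits $p$ links of $\mathcal K$, then a plan omitting $O(p\log p\log\log p)$ links can be found in polynomial time.*

*Proof.* Call a directed path in $\Gamma^+$ *initial* if it starts in $\mathcal K\cap F_M$. Single vertices count as paths. Minimize $\sum_ew_e$ over weights $w\ge0$ on $\mathcal K$, subject to
$$w(Q)+w(C)\ge1$$
for every initial path $Q$ and every cycle $C$ of $\Gamma$ through the last vertex of $Q$. Shortest-path computations find violated constraints, so this linear program can be solved in polynomial time.

The indicator of the links omitted by a plan is feasible. For if $Q$ and $C$ avoided those links, conditions 2 and 3 would put both inside $\Lambda$, contrary to condition 1. An optimal $w$ therefore has total weight at most $p$.

Let $\rho(e)$ be the least weight of an initial path ending at $e$, counting $w_e$, and let $\rho(e)=\infty$ if there is none. For $0<\lambda<1/2$, partition $\mathcal K$ into
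$$U=\{e:\rho(e)\le\lambda\},\qquad X=\{e:\rho(e)-w_e\le\lambda<\rho(e)\},\qquad\Pi=\{e:\lambda<\rho(e)-w_e\}.$$
A link $e$ lies in $X$ for a set of values $\lambda$ of measure at most $w_e$. So some $\lambda$ gives $|X|\le2p$, and we find it by trying the polynomially many distinct partitions.

An arc $e\to f$ of $\Gamma^+$ gives $\rho(f)-w_f\le\rho(e)$, so no arc goes from $U$ to $\Pi$. Links of $\mathcal K\cap F_M$ have $\rho(e)=w_e$, so they avoid $\Pi$.

Every cycle of $\Gamma$ inside $U$ has weight at least $1/2$. Thus $2w$ is a fractional feedback vertex set on $U$. Delete the set supplied by Theorem 3.2 from $U$, and let $\Lambda$ be what remains. ∎

**Theorem 6.2.** *Given $S$, one can construct in deterministic polynomial time a history that contains $S$ and has $O(k\log^3k\log\log k)$ crossovers, where $k=R_u(S)$.*

*Proof.* Repeatedly delete a site on which all members of $S$, or all but one, agree. Each deletion can be undone by giving the whole history the majority state and adding at most one clone. If no site remains, we are done.

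Otherwise, flipping by any member of $S$ gives a reduced sample. Run the algorithm of Lemma 6.1 for each of these flips, and keep the flip and plan of least cost. For one of the flips, an optimal history satisfies the hypothesis of Lemma 5.4. By (3), the chosen plan has cost $O(k\log^2k\log\log k)$.

For this plan, solve $S|_{P\cap M_1}$ and $S|_{P\cap M_2}$ recursively, and apply Proposition 5.5. Then undo the flip and the deletions.

A breakpoint lies inside at most one half of the chromosome, so
$$R_u(S|_{P\cap M_1})+R_u(S|_{P\cap M_2})\le R_u(S).$$
The optima at any one depth of the recursion therefore sum to at most $k$. Each depth contributes $O(k\log^2k\log\log k)$ crossovers.

Flips and deletions of sites preserve compatibility, so each subproblem has at most $\lceil b/2\rceil$ blocks. A problem with one block is solved by the deletions alone. The recursion thus has depth $O(\log k)$ and makes $O(b)$ calls. ∎

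### 6.2. Relaxing the Single Crossover Assumption

An event with $j$ breakpoints can be simulated by $j$ crossovers. A gene conversion can be simulated by two. So can a repeated or reverse mutation, since both states of the site are already present. Theorems 5.9 and 6.2 therefore also approximate the least total number of all these events, provided $j$ is bounded.

Unrestricted recombination needs a separate argument, which uses only one packing.

**Theorem 6.3.** *Given $S$, one can construct in deterministic polynomial time a history with root $\emptyset$ that contains $S$ and has $O(k\log k\log\log k)$ recombinants, where $k=R_\infty(S)$.*

*Proof.* By peeling, we may assume that $S$ is reduced and $k\ge1$. Let $F=F(S)$, and let $F^*$ come from an optimal history. Define $\Gamma$ on $F$ as in Section 5.2.

As in Lemma 5.4, the links of $F^*$ are monotone, and $F\cap F^*$ is acyclic in $\Gamma$. By (1) and Theorem 3.2, we can find a feedback vertex set $X$ of size $O(k\log k\log\log k)$.

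The links of $F\setminus X$ are monotone and have distinct heads. Directed from tail to head, they partition $S$ into at most $16k+|X|+1$ rooted trees. At least $|S|-1-76k-|X|$ of these links lie in $F^*$, where tails are distinct. So the trees have at most $76k+|X|+1$ leaves in all.

Order the trees by their first link in a topological order of $F\setminus X$, putting single-vertex trees last. Suppose the root of a tree $T$ meets the label of a link $e$. Then $e\notin T$, and $e$ precedes every link of $T$. The tree containing $e$ therefore comes before $T$.

Create a clone $z$ of $\emptyset$ carrying all sites outside the labels of $F\setminus X$. Process the trees in order, as follows. The root of the current tree is contained in $z$, so create it as a recombinant of $\emptyset$ and $z$. Generate the rest of the tree by clones. For each leaf $y$, replace $z$ by the recombinant $z\cup y$. This uses $O(k+|X|)$ recombinants. ∎

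## 7. Hardness of Constant-Factor Approximation

**Theorem 7.1.** *A polynomial-time algorithm that constructs histories within a constant factor $\beta$ of $R$, $R_u$, or $R_\infty$ yields a $57\beta$-approximation for directed feedback vertex set.*

*Proof.* We may assume that the input digraph is nonempty and has no loops or sinks. Let $\tau\ge1$ be its optimum. Let $H$ consist of two disjoint copies of it, on vertices $1,\dots,n$, and put $\ell=n^2$.

Use the sites $(v,i)$, for $1\le v\le n$ and $1\le i\le\ell$, in lexicographic order. Let $N_v$ consist of all sites belonging to in-neighbors of $v$. Let $S$ consist of $\emptyset$ and the genomes
$$s_{v,i}=N_v\cup\{(v,1),\dots,(v,i)\},\qquad0\le i\le\ell.$$
This sample is reduced, because $H$ has no sinks.

Take a feedback vertex set $X$ of $H$ of size $2\tau$. For each $v\in X$, introduce the sites of $v$ one at a time, starting from $\emptyset$. For the other vertices, in topological order, assemble $N_v$ with at most $2n$ crossovers and generate the $s_{v,i}$ by clones. Finally, for each $v\in X$, assemble $N_v$ and obtain each $s_{v,i}$ with two crossovers. All three minima are therefore at most $2n^2+4\tau\ell\le6\tau\ell$.

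Now let the algorithm return a history with $k\le6\beta\tau\ell$ recombinants, and compute its packing $F^*$. The links $\{s_{v,i-1},s_{v,i}\}$ form a packing $F$ of defect at most $n$. Let $Y$ be the set of vertices none of whose $\ell$ links lies in $F^*$. By Corollary 4.3,
$$|Y|\le3(n+3k+1)/\ell\le57\beta\tau.$$

For each $v\notin Y$, choose one of its links $e_v\in F^*$, with span beginning at $t_v$. Let $w$ minimize $t_w$, and consider the copy of the digraph that does not contain $w$.

For $u\notin Y$ in this copy, the site labeling $e_u$ is absent from $g_{t_w}$ and is born after $t_w$. It is therefore absent from the root. If $u\to v$ is an arc with $v\notin Y$, this site belongs to $g_{t_v}$, so $t_u<t_v$. Hence $Y$ meets every cycle of this copy. ∎

Directed feedback vertex set has no constant-factor approximation under the Unique Games Conjecture [19]. A recent preprint [16] establishes NP-hardness for every constant factor. Both conclusions transfer to our three problems.

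## 8. Discussion

The amount of recombination that a sample certifies can be computed up to polylogarithmic factors, together with a history attaining the upper estimate. No assumption on the sampling or on the shape of the history is needed.

Unlike barcodes, our algorithms use the sequences themselves and not only their pairwise distances. They require phased sequences without missing entries. The guarantees compare the output with the minimum number of events, which may be far below the number that actually occurred. We have not optimized the constants or tested the algorithms on data.

For $R_\infty$, the proofs of Theorems 6.3 and 7.1 give reductions to and from directed feedback vertex set that lose only constant factors. For crossovers a gap remains, and we do not know whether the ratio $O(\log k\log\log k)$ is attainable.
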